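# Theories of addition in a convex cone, with and without real points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed convex cones $C\subseteq\mathbb R^n$, with nonempty interior and containing no line, for which the monoid $\langle C\cap\mathbb Z^n,+\rangle$ is a model of a decidable theory. We do the same for the ordered group $\langle\mathbb R^n,+,\le_C,\mathbb Z^n\rangle$. The cone must be polyhedral, and certain explicit $\mathbb Q$-vector spaces attached to it must have dimension at most two. In that case the theory reduces to that of real addition with two discrete subgroups. Every other cone has a hereditarily undecidable theory, and every other polyhedral cone interprets full arithmetic.

The polyhedral part of the result holds for any finite family of real linear inequalities whose forms have no common nonzero root. It yields in particular an exact criterion for the expansions of $\langle\mathbb R,+,<\rangle$ by a lattice of any dimension.

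## 1. Introduction

Call a cone $C\subseteq\mathbb R^n$ *proper* if it is closed and convex, has nonempty interior and contains no line. It orders $\mathbb R^n$ by $x\le_C y\iff y-x\in C$, and it gives rise to two structures
$$\mathcal N_C=\langle C\cap\mathbb Z^n,+\rangle,\qquad \mathcal R_C=\langle\mathbb R^n,+,\le_C,\mathbb Z^n\rangle .$$
For $n=1$ these are Presburger arithmetic and $\langle\mathbb R,+,<,\mathbb Z\rangle$. Both are decidable [17, 16, 19], and hence so are $\mathcal N_C$ and $\mathcal R_C$ whenever $C$ is given by finitely many rational inequalities. We ask what happens for all the other cones.

The real numbers describing a cone can carry arbitrary information, so its theory may be undecidable for reasons unrelated to its geometry. We therefore call a structure *tame* if it is a model of some decidable theory, complete or not. Otherwise its theory is hereditarily undecidable and we call it *wild*. Our main result, Theorem 7.2, says exactly which cones are tame.

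- If $C$ is not polyhedral, both structures are wild.
- If $C$ is polyhedral, its facets fall into blocks. To each block $c$ we attach two $\mathbb Q$-subspaces $F_c$ and $P_c$ of $\mathbb R$. The structure $\mathcal R_C$ is tame if and only if all of them have dimension at most $2$.
- For polyhedral $C$, the monoid $\mathcal N_C$ is tame if and only if every $F_c$, and the span of the coefficients of every facet, has dimension at most $2$.
- In the polyhedral case a wild structure interprets $\langle\mathbb N,+,\times\rangle$.

Thus every planar cone is tame, whereas addition alone interprets multiplication in a generic simplicial cone of dimension $3$. For the cone
$$0\le y\le\alpha x,\qquad 0\le z\le\beta x ,$$
the monoid is tame exactly when $1,\alpha,\beta$ are linearly dependent over $\mathbb Q$. The structure with real points is tame exactly when $1,1/\alpha,1/\beta$ are dependent as well. So real variables, which are harmless in dimension one, can change the answer.

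The starting point of this work is the study of $\langle\mathbb R,+,<,\mathbb Z\rangle$ by Bès and Choffrut [1, 2]. They show that no structure lies strictly between it and $\langle\mathbb R,+,<,1\rangle$, argue that it holds a central position, and point to the problem of locating the limit of decidability above it. The closest results on that problem are due to Hieronymi and his coauthors.

- The structure $\langle\mathbb R,+,<,\mathbb Z,\alpha\mathbb Z\rangle$ can be handled by automata, through Ostrowski numeration [7, 9].
- Adding $\beta\mathbb Z$ makes multiplication definable when $1,\alpha,\beta$ are independent over $\mathbb Q$ [12].
- Multiplication by an irrational scalar preserves decidability exactly when the scalar is quadratic, both over the reals [8] and over the integers [11].

These results concern particular configurations, in which the lattice is a product of definable cyclic groups. In a general cone no proper nonzero subgroup of $\mathbb Z^n$ of infinite index need be definable, and the boundary may be an arbitrary convex surface.

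Our positive results rest on [8, 9]. The negative results are proved here in full. The coding device of Section 5.1 is a variant of the best-approximation arguments of [6, 12]. The alternative between dense ratios and gaps in Section 6 is in the spirit of [10].

### Other related works

Finkel and Leroux [5] describe the sets and functions definable in the rational case. Karimov, Nieuwveld and Ouaknine [14] review, and add to, the undecidability results for expansions of Presburger arithmetic by a sequence or a function.

The paper is organized as follows. Section 2 collects the results that we use. Section 3 defines the spaces $F_c$ and $P_c$ for a finite family of linear forms. Sections 4 and 5 prove that the conditions on their dimensions are sufficient and necessary. Section 6 treats the non-polyhedral cones. Section 7 states the characterization and draws some consequences.

## 2. Preliminaries

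We write $|x|=\max_i|x_i|$ for $x\in\mathbb R^n$, and give linear forms the dual norm. A *lattice point* is an element of $\mathbb Z^n$. Definitions and interpretations may use parameters unless we say otherwise.

**Lemma 2.1.**
1. *A structure interpretable in a tame structure is tame. So is a finite disjoint union of tame structures.*
2. *If one tuple of formulas interprets every finite graph in $\mathcal M$ as its parameters vary, then $\mathcal M$ is wild. In particular $\langle\mathbb N,+,\times\rangle$ is wild.*

*Proof.* Let $\mathcal M$ be a model of a decidable theory $T$, and fix interpreting formulas. Consider the sentences $\varphi$ such that $T$ proves "for all values of the parameters for which the formulas define a structure, this structure satisfies $\varphi$". They form a decidable theory, true in every structure that the formulas interpret in $\mathcal M$. This gives the first claim. It also gives (2), because no decidable theory holds in all finite graphs [15]. The claim on unions follows from the Feferman–Vaught theorem [4], which effectively reduces a sentence about a disjoint union to a Boolean combination of sentences about the summands. ∎

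For an irrational $\alpha\in(0,1)$ let $\mathcal S_\alpha=\langle\mathbb R,+,<,\mathbb Z,\alpha\mathbb Z\rangle$, expanded by the map $x\mapsto\alpha x$ when $\alpha$ is quadratic.

**Theorem 2.2.**
1. ([9]) *The set of sentences true in $\langle\mathbb R,+,<,\mathbb Z,\alpha\mathbb Z\rangle$ for every irrational $\alpha\in(0,1)$ is decidable.*
2. ([8]) *For quadratic $\alpha$, the theory of $\langle\mathbb R,+,<,\mathbb Z,x\mapsto\alpha x\rangle$ is decidable.*

Hence every $\mathcal S_\alpha$ is tame. Put
$$F_\alpha=\mathbb Q+\mathbb Q\alpha,\qquad K_\alpha=\{\kappa\in\mathbb R\mid\kappa F_\alpha\subseteq F_\alpha\}.$$
The field $K_\alpha$ is $\mathbb Q(\alpha)$ if $\alpha$ is quadratic, and $\mathbb Q$ otherwise. So each element of $F_\alpha$, and multiplication by each element of $K_\alpha$, is definable in $\mathcal S_\alpha$ without parameters.

If $x$ is a vector or a linear form, let $\operatorname{sp}(x)\subseteq\mathbb R$ be the $\mathbb Q$-span of its coordinates. The *rank* of $x$ is the dimension of $\operatorname{sp}(x)$. The *hull* $H(e)$ of a vector $e$ is the smallest subspace of $\mathbb R^n$ that contains $e$ and is spanned by rational vectors. Its dimension is the rank of $e$.

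**Lemma 2.3.** *Let $e\ne0$ and $H=H(e)$.*
1. *Every lattice point close enough to the line $\mathbb Re$ belongs to $H$.*
2. *For $v\in H$ and $\varepsilon>0$, there are arbitrarily large $t$ such that $v+te$ is within $\varepsilon$ of a lattice point of $H$.*
3. *If a linear form vanishes on $e$ but not on $H$, then it vanishes on no nonzero lattice point close enough to $\mathbb Re$.*

*Proof.* The image of $\mathbb Z^n$ in $\mathbb R^n/H$ is discrete, which gives (1). Point (2) is Kronecker's theorem. For (3), let $H'$ be spanned by the lattice points of $H$ on which the form vanishes. It is a proper rational subspace of $H$, so $e\notin H'$. The distance to $\mathbb Re$ is therefore a norm on $H'$, and is bounded below on its nonzero lattice points. We conclude by (1). ∎

## 3. Arrangements

### 3.1. Blocks

An *arrangement* is a family $L=(\ell_1,\dots,\ell_k)$ of nonzero linear forms on $\mathbb R^n$ whose kernels intersect in $\{0\}$. It determines the structures
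$$\mathcal Z_L=\langle\mathbb Z^n,+,(\ell_i\ge0)_{i\le k}\rangle,\qquad \mathcal R_L=\langle\mathbb R^n,+,\mathbb Z^n,(\ell_i\ge0)_{i\le k}\rangle .$$
Multiplying a form by a nonzero real does not change the definable relations.

Number the forms so that $\ell_1,\dots,\ell_n$ are independent, and let $e_1,\dots,e_n$ be the dual basis. For $i>n$ write
$$\ell_i=\sum_{j\le n}a_{ij}\ell_j .$$
Form a graph on $\{1,\dots,k\}$ by joining $i$ to $j$ whenever $j\le n<i$ and $a_{ij}\neq0$. Its connected components are the *blocks*. Choose a spanning tree in each block. Moving away from a root, rescale the forms so that $a_{ij}=1$ on every edge of the tree. This is the usual normalization of a matroid representation [3], and we assume it from now on.

**Definition 3.1.** Let $c$ be a block, and let $K_c$ be the field generated by the $a_{ij}$ with $i,j\in c$.
- A *$c$-vector* is a $K_c$-linear combination of the $e_j$ with $j\in c$. A *$c$-form* is a $K_c$-linear combination of the $\ell_j$ with $j\in c$.
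- $F_c$ is the sum of the spaces $\operatorname{sp}(e)$ over all $c$-vectors $e$.
- $P_c$ is the sum of the spaces $\operatorname{sp}(\ell)$ over all $c$-forms $\ell$.

Both $F_c$ and $P_c$ are nonzero vector spaces over $K_c$, but their dimensions are always taken over $\mathbb Q$. Multiplying all forms of $c$ by the same real $\theta\ne0$ preserves the normalization, and turns $P_c,F_c$ into $\theta P_c,\theta^{-1}F_c$. We shall consider two conditions.

> **(Z)** Every $\ell_i$ has rank at most $2$, and $\dim F_c\le2$ for every block $c$.
>
> **(R)** $\dim P_c\le2$ and $\dim F_c\le2$ for every block $c$.

It will follow from Theorem 7.1 that they do not depend on the choices made.

**Example 3.2.** Let $\alpha,\beta>0$. The facets of the cone $0\le y\le\alpha x$, $0\le z\le\beta x$ are given, up to sign, by
$$\ell_1=y/\alpha,\qquad\ell_2=x-y/\alpha,\qquad\ell_3=-z/\beta,\qquad\ell_4=\ell_1+\ell_2+\ell_3 .$$
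There is one block $c$, and $K_c=\mathbb Q$. The $c$-vectors are those for which $x$, $y/\alpha$ and $z/\beta$ are rational. So $F_c$ is spanned by $1,\alpha,\beta$, and $P_c$ is spanned by $1,1/\alpha,1/\beta$.

### 3.2. Definable subspaces

Call a subspace of $(\mathbb R^n)^m$ *primitive* if it is defined by an existentially quantified conjunction of equations $\ell_i(u)=0$, where each $u$ is an integer combination of variables ranging over $\mathbb R^n$.

**Lemma 3.3.** *Let $c$ be a block.*
1. *For $i,i'\in c$ and $\kappa\in K_c$, the relation $\ell_{i'}(x')=\kappa\,\ell_i(x)$ is primitive.*
2. *For all $c$-vectors $e,e'$, the subspace $\mathbb R(e,e')$ of $\mathbb R^{2n}$ is primitive.*
3. *For every primitive subspace $U$, there is a set definable in $\mathcal Z_L$ that contains all lattice points within distance $1$ of $U$ and stays at bounded distance from $U$.*

*Proof.* (1) If $a_{ij}\ne0$, then $\ell_i(x')=a_{ij}\ell_j(x)$ holds if and only if some $z\in\mathbb Re_j$ satisfies $\ell_j(x-z)=\ell_i(x'-z)=0$. The line $\mathbb Re_j$ is an intersection of kernels. Composing along the spanning tree gives the claim for $\kappa=1$ and all $i,i'\in c$, and then for every $\kappa=a_{ij}$. The values of $\kappa$ for which the claim holds are closed under differences, products and inverses.

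(2) Fix $i\in c$. A pair $(x,x')$ lies in $\mathbb R(e,e')$ if and only if, for some $z$, we have $\ell_j(x)=\ell_j(e)\ell_i(z)$ and $\ell_j(x')=\ell_j(e')\ell_i(z)$ for all $j\le n$. For $j\notin c$ the right-hand sides vanish. For $j\in c$ we apply (1).

(3) Replace each equation $\ell_i(u)=0$ by $|\ell_i(u)|\le\ell_i(w_i)$, where $w_i$ is a lattice point with $\ell_i(w_i)$ large, and let the variables range over $\mathbb Z^n$. Rounding the real witnesses shows that all lattice points within distance $1$ of $U$ satisfy the new formula. Conversely, a vector that solves a homogeneous linear system with bounded error is at bounded distance from an exact solution. ∎

### 3.3. From cones to arrangements

The lattice points of a proper cone $C$ generate $\mathbb Z^n$. So $\mathcal N_C$ and $\langle\mathbb Z^n,+,C\rangle$ interpret each other.

**Lemma 3.4.** *Let $C$ be a proper polyhedral cone with facet inequalities $\ell_1\ge0,\dots,\ell_k\ge0$. Each condition $\ell_i>0$ is definable in $\langle\mathbb Z^n,+,C\rangle$ and in $\mathcal R_C$.*

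*Proof.* Let $q$ be in the relative interior of the $i$-th facet. The open cone where $\ell_i>0$ and $\ell_j<0$ for all $j\neq i$ has points near $-q$. So it contains a lattice point $a$. We claim that
$$\ell_i(x)>0\iff\exists z\,(z\notin C\wedge z+a\in C\wedge z+x\in C).$$
If $z+a\in C$ then $\ell_j(z)>0$ for $j\ne i$. So the right-hand side implies $\ell_i(z)<0\le\ell_i(z+x)$.

Conversely, suppose that $\mu=\min(\ell_i(a),\ell_i(x))$ is positive. It suffices to find $z$ with $-\mu\le\ell_i(z)<0$ and all other $\ell_j(z)$ large. Over the reals this is clear. Over the integers, take a lattice point $z_0$ with $-\mu<\ell_i(z_0)<0$ if $\ell_i(\mathbb Z^n)$ is dense, and with $\ell_i(z_0)=-\mu$ if it is discrete. Add to $z_0$ a lattice point very close to a large multiple of $q$, given by Lemma 2.3(2). In the discrete case $\ell_i$ vanishes on the added point. ∎

## 4. Rank at most two

**Proposition 4.1.** *If* (Z) *holds, then $\mathcal Z_L$ is interpretable without parameters in a finite disjoint union of structures $\mathcal S_\alpha$. If* (R) *holds, then so is $\mathcal R_L$.*

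We prove both statements together, and call them the discrete and the mixed case. Put $\Lambda=\mathbb Z^n$ in the first and $\Lambda=\mathbb R^n$ in the second. The idea is to write a point of $\Lambda$ as a bounded vector plus a sum of lattice points, each close to a line of rank at most $2$. The lattice points close to such a line can be described inside one $\mathcal S_\alpha$.

### 4.1. Codes

Fix a set $\mathcal A$ of irrationals in $(0,1)$ such that every two-dimensional $\mathbb Q$-subspace of $\mathbb R$ is a real multiple of $F_\alpha$ for exactly one $\alpha\in\mathcal A$. We shall use finitely many elements of $\mathcal A$. In this section "definable" means definable without parameters in the disjoint union of the corresponding $\mathcal S_\alpha$.

Rescale each block $c$ so that $F_c\subseteq F_{\alpha_c}$ with $\alpha_c\in\mathcal A$. Then $K_c\subseteq K_{\alpha_c}$, since either $F_c=F_{\alpha_c}$, or $\dim F_c=1$ and $K_c=\mathbb Q$. In the mixed case choose also $\theta_c>0$ and $\beta_c\in\mathcal A$ with $P_c\subseteq\theta_cF_{\beta_c}$. For the same reason $K_c\subseteq K_{\beta_c}$.

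Call a nonzero $c$-vector $e$ *integral* if $e=u_e+\alpha_ev_e$, where $\alpha_e=\alpha_c$ and $u_e,v_e\in\mathbb Z^n$. Every nonzero $c$-vector has an integral multiple. For $y=q-\alpha_ep$ with $p,q\in\mathbb Z$, define the lattice point
$$e[y]=pu_e+qv_e=pe+yv_e. \tag{1}$$
The map $y\mapsto e[y]$ is additive, and the map $y\mapsto\alpha_ep$ is definable in $\mathcal S_{\alpha_e}$.

For each $i\le k$ choose a basis $E_i$ of $\mathbb R^n$ consisting of integral vectors, all but one of which lie in $\ker\ell_i$. This is possible because $\ell_i$ is a $c$-form for its block $c$. Let $E=\bigcup_iE_i$.

A *code* consists of numbers $y_e\in\mathbb Z+\alpha_e\mathbb Z$ for $e\in E$, and of a vector $\delta\in\Lambda$. Its *value* is
$$\sum_{e\in E}e[y_e]+\delta .$$
We store $y_e$ in $\mathcal S_{\alpha_e}$. In the discrete case we store $\delta$ as $n$ integers. In the mixed case we store it as the numbers $\ell_j(\delta)/\theta_c$ for $j\le n$, each in $\mathcal S_{\beta_c}$, where $c$ is the block of $j$.

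For an integer $b$, a *$b$-code* is a code whose stored numbers have absolute value at most $b$. The set of $b$-codes is definable, and codes are added and subtracted componentwise.

**Lemma 4.2.** *There is $b_0$ such that, for every $i$, every point of $\Lambda$ is the value of a $b_0$-code with $y_e=0$ for $e\notin E_i$.*

*Proof.* Write $x=\sum_{e\in E_i}t_ee$. Put $p_e=\lfloor t_e\rfloor$ and $y_e=\lfloor\alpha_ep_e\rfloor-\alpha_ep_e$. By (1), the vector $\delta=x-\sum e[y_e]$ is bounded independently of $x$. ∎

### 4.2. Equalities and inequalities

**Lemma 4.3.** *For every $b$, the set of $b$-codes of value $0$ is definable.*

*Proof.* The value can vanish only if $\delta\in\mathbb Z^n$. This leaves finitely many $\delta$. Each is definable, since its stored numbers are integers or belong to the spaces $F_{\beta_c}$. So we may fix $\delta\in\mathbb Z^n$.

Let $x$ be the value, and let $j\le n$ belong to the block $c$. By (1),
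$$\ell_j(x)=A_j+B_j,\qquad A_j=\sum_ep_e\ell_j(e),\qquad B_j=\sum_ey_e\ell_j(v_e)+\ell_j(\delta).$$
Only $c$-vectors contribute to $A_j$, and their coefficients $\ell_j(e)$ lie in $K_{\alpha_c}$. Hence $\alpha_cA_j$ is a definable function of the code.

Choose $\eta>0$ such that $\max_{j\le n}|\ell_j(z)|\ge\eta$ for every nonzero lattice point $z$. Cut $[-b,b]^E$ into finitely many rational boxes on each of which every $B_j$ stays within $\eta/4$ of a constant $r_j$. On such a box, $x=0$ implies $|A_j+r_j|\le\eta/4$ for all $j$, whereas $x\ne0$ implies $|A_j+r_j|\ge3\eta/4$ for some $j$. Comparing the numbers $\alpha_cA_j$ with suitable rationals separates the two cases. ∎

**Lemma 4.4.** *Among the $b_0$-codes with $y_e=0$ for $e\notin E_i$, those whose value satisfies $\ell_i\ge0$ form a definable set.*

*Proof.* Let $d$ be the element of $E_i$ outside $\ker\ell_i$. For a code of value $x$,
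$$\ell_i(x)=\ell_i(d[y_d])+\sum_{e\in E_i\setminus\{d\}}y_e\,\ell_i(v_e)+\ell_i(\delta). \tag{2}$$
This differs from $p_d\ell_i(d)$ by a bounded amount. So its sign is that of $p_d\ell_i(d)$, except for finitely many values of $y_d$. Fix one of these values, and in the discrete case fix $\delta$ too.

In the discrete case, use (Z) to choose $\theta>0$ and $\beta\in\mathcal A$ with $\operatorname{sp}(\ell_i)\subseteq\theta F_\beta$. In the mixed case take $\theta=\theta_c$ and $\beta=\beta_c$, where $c$ is the block of $i$. We show that every term of (2), divided by $\theta$, can be computed in the single structure $\mathcal S_\beta$.

- The first term becomes a constant in $F_\beta$.
- In the discrete case so does the last term. In the mixed case the last term becomes a $K_c$-linear combination of numbers stored in $\mathcal S_\beta$, and $K_c\subseteq K_\beta$.
- Consider a middle term with $\ell_i(v_e)\ne0$. Since $\ell_i(e)=0$, we have $\ell_i(u_e)=-\alpha_e\ell_i(v_e)$. Therefore
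$$\ell_i(v_e)F_{\alpha_e}\subseteq\operatorname{sp}(\ell_i)\subseteq\theta F_\beta .$$
The two outer spaces have dimension $2$, so they are equal. By the choice of $\mathcal A$ we get $\alpha_e=\beta$, and then $\ell_i(v_e)/\theta\in K_\beta$. ∎

*Proof of Proposition 4.1.* Represent the points of $\Lambda$ by $b_0$-codes. Equality and addition are definable by Lemma 4.3 with $b=3b_0$. To test $\ell_i\ge0$, pass to a code of the same value supported on $E_i$, which exists by Lemma 4.2, and apply Lemma 4.4. In the mixed case the value is a lattice point exactly when $\delta$ is, and this leaves finitely many definable possibilities for $\delta$. ∎

## 5. Rank at least three

### 5.1. Coding finite relations

**Proposition 5.1.** *Let $\mathcal M$ define a set $D$ with an order $\prec$ of type $\omega$. Suppose that $\mathcal M$ also defines, uniformly in $N\in D$:*
- *a set $X_N$ with an order of type $\omega$, again written $\prec$;*
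- *a dense linear order $<$ without endpoints on $X_N$;*
- *a partial map $\chi$ from $X_N$ onto $\{a\in D\mid a\preceq N\}$, all of whose fibres are $<$-dense in $X_N$.*

*Then $\mathcal M$ interprets $\langle\mathbb N,+,\times\rangle$.*

*Proof.* For $b,d\in X_N$, let $\lambda(b,d)$ be the $<$-largest $x$ with $x\preceq d$ and $x\le b$, when there is one. Call $d$ a *record* of $b$ if $\lambda(b,d)=d$. The parameters $N\in D$ and $b,c,c',d^-,d^+\in X_N$ define a finite binary relation on $D$, namely
$$\bigl\{\,(\chi(\lambda(c,d)),\ \chi(\lambda(c',d)))\ \bigm|\ d\text{ is a record of }b,\ d^-\preceq d\preceq d^+\bigr\}. \tag{3}$$
We show that every finite relation $\{(a_1,a_1'),\dots,(a_m,a_m')\}$ arises in this way.

Take $N$ above all the $a_i$ and $a_i'$. Start from any nonempty open $<$-intervals $I_0$, $I_0'$ and $J_0=(d_0,u_0)$ of $X_N$. For $i=1,\dots,m$ proceed as follows.

1. Pick $x_i\in I_{i-1}$ and $x_i'\in I_{i-1}'$ with $\chi(x_i)=a_i$ and $\chi(x_i')=a_i'$.
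2. Pick $u_i\in J_{i-1}$ so that every element of $(d_{i-1},u_i)$ comes after $x_i$, $x_i'$ and $d_{i-1}$ for $\prec$. Only finitely many points have to be avoided.
3. Let $d_i$ be the $\prec$-first element of $(d_{i-1},u_i)$, and put $J_i=(d_i,u_i)$.
4. Let $I_i\subseteq I_{i-1}$ and $I_i'\subseteq I'_{i-1}$ be nonempty open intervals with left endpoints $x_i$ and $x_i'$, containing no element $\preceq d_i$.

Choose $b\in J_m$, $c\in I_m$ and $c'\in I_m'$. By step 3, each $d_i$ is a record of $b$. If $d_{i-1}\prec d\prec d_i$, then $d\notin(d_{i-1},u_i)$. So either $d>b$ or $d<d_{i-1}<b$, and $d$ is not a record. By steps 2 and 4, $\lambda(c,d_i)=x_i$ and $\lambda(c',d_i)=x_i'$. Hence (3), with $d^-=d_1$ and $d^+=d_m$, is the given relation.

So $\mathcal M$ can quantify over the finite binary relations on $(D,\prec)$. The recursive definitions of addition and multiplication then become first-order. ∎

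### 5.2. Axes

An *axis* of $L$ is a line that is an intersection of kernels of forms of $L$. Its rank is the rank of a vector spanning it.

The set $\{x\in\mathbb Z^n\mid|\ell_i(x)|\le\eta\}$ is definable in $\mathcal Z_L$ for arbitrarily small $\eta>0$. Indeed, if $\ell_i(\mathbb Z^n)$ is dense we take $\eta$ in it, and otherwise the set is the kernel for small $\eta$. A *tube* around an axis $\mathbb Re$ is an intersection of such sets, one for each $i$ with $\ell_i(e)=0$. A tube contains all lattice points close enough to the axis, and tubes can be made arbitrarily thin.

Choose $j$ with $\ell_j(e)\ne0$. A *half-tube* consists of the points of a tube at which $\ell_j$ has the sign of $\ell_j(e)$. It has a definable order of type $\omega$: compare the values of $|\ell_j|$, and break ties lexicographically using $\ell_1,\dots,\ell_n$.

By Lemma 2.3(3), applied to differences, a form that vanishes on $e$ but not on $H(e)$ is injective on every sufficiently thin tube.

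**Lemma 5.2.** *Let $\mathcal Z_L$ define a set $D$ of tuples with an order of type $\omega$. Let $y,y':D\to\mathbb R$ be injective maps, each obtained by applying a form of $L$ to a component. If the closure of $(y,y')(D)$ contains a neighbourhood of $0$ in $\mathbb R^2$, then $\mathcal Z_L$ interprets $\langle\mathbb N,+,\times\rangle$.*

*Proof.* Restrict $D$ by definable conditions $|y|<\eta$ and $|y'|<\eta'$, so that its image is a dense subset of an open rectangle. Put $X_N=D$, with $<$ given by $y$. Let $\chi(x)$ be the element $a\preceq N$ with the largest value $y'(a)\le y'(x)$, if there is one. The fibre of $a$ contains all points mapped into some open horizontal strip of the rectangle, so it is $<$-dense. Apply Proposition 5.1. ∎

**Lemma 5.3.** *If some axis has rank at least $3$, then $\mathcal Z_L$ interprets $\langle\mathbb N,+,\times\rangle$.*

*Proof.* Let $\mathbb Re$ be the axis. The forms of $L$ vanishing on $e$ have common kernel $\mathbb Re$, and $\dim H(e)\ge3$. So two of them, $y$ and $y'$, are independent on $H(e)$. They are injective on a thin half-tube $D$. By Lemma 2.3(2), the closure of $(y,y')(D)$ contains a neighbourhood of $0$. Apply Lemma 5.2. ∎

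A large space $F_c$ need not be visible on a single axis. It is always visible on two.

**Lemma 5.4.** *Suppose that all axes have rank at most $2$ and that $\dim F_c\ge3$. Then there are $c$-vectors $e,e'$ of rank $2$, each spanning an axis, with $\operatorname{sp}(e)\ne\operatorname{sp}(e')$.*

*Proof.* Assume the contrary. Then all $c$-vectors of rank $2$ that span an axis have the same space $M$. Put $M=0$ if there are none. These vectors are stable under multiplication by nonzero elements of $K_c$, so $K_cM\subseteq M$.

If $c$ contains only one index $j\le n$, then its graph is a tree. So $K_c=\mathbb Q$ and $F_c=\operatorname{sp}(e_j)$, which is impossible.

Otherwise consider the *links* of $c$, that is, the triples $(j,i,j')$ with $j\ne j'$ and $a_{ij}a_{ij'}\ne0$. They connect all the indices $j\le n$ of $c$. For a link, the three $c$-vectors
$$x=e_j/a_{ij},\qquad x'=e_{j'}/a_{ij'},\qquad x-x'$$
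span axes. For the third one, this is because it is annihilated by $\ell_i$ and by the $\ell_h$ with $h\le n$ and $h\ne j,j'$.

If two of these vectors have rank $2$, then the three spaces lie in $M$. If not, two of them are $fr$ and $f'r'$, with $f,f'$ real and $r,r'$ independent rational vectors. The space of the third is then $\mathbb Qf+\mathbb Qf'$. So every link is of one of two kinds:

- (a) $\operatorname{sp}(x)$ and $\operatorname{sp}(x')$ lie in $M$;
- (b) $\operatorname{sp}(x)=\operatorname{sp}(x')$, and this space has dimension $1$.

In case (b) we have $K_c\operatorname{sp}(e_j)=K_c\operatorname{sp}(e_{j'})$. So if some link is of kind (a), connectivity gives $\operatorname{sp}(e_j)\subseteq M$ for every $j\le n$ in $c$. Then $F_c\subseteq M$, a contradiction.

Suppose that all links are of kind (b). Attach to each $j\le n$ in $c$ the one-dimensional space $V_j=\operatorname{sp}(e_j)$. Attach to each $i>n$ in $c$ the space $V_i=a_{ij}^{-1}V_j$, which does not depend on the neighbour $j$. Along the spanning tree $a_{ij}=1$, so all these spaces coincide. Hence all the $a_{ij}$ of the block are rational and $\dim F_c=1$, again a contradiction. ∎

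**Lemma 5.5.** *If $\dim F_c\ge3$ for some block $c$, then $\mathcal Z_L$ interprets $\langle\mathbb N,+,\times\rangle$.*

*Proof.* By Lemma 5.3 we may assume that all axes have rank at most $2$. Take $e,e'$ from Lemma 5.4. Choose a form $y$ of $L$ vanishing on $e$ but not on the plane $H(e)$, and likewise $y'$ for $e'$.

The hull $H$ of $(e,e')\in\mathbb R^{2n}$ has dimension at least $3$, and lies in the four-dimensional space $H(e)\times H(e')$. So it contains nonzero rational vectors $(w,0)$ and $(0,w')$. The lines $\mathbb Re$ and $\mathbb Re'$ contain no nonzero rational vector, so $y(w)\ne0$ and $y'(w')\ne0$. Thus the map $(x,x')\mapsto(y(x),y'(x'))$ sends $H$ onto $\mathbb R^2$.

Let $Y$ be the definable set that Lemma 3.3 associates with the line $\mathbb R(e,e')$. Let $D$ consist of the pairs $(x,x')\in Y$ with $x$ in a thin half-tube around $\mathbb Re$ and $x'$ in a thin tube around $\mathbb Re'$.

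If $(x,x')$ and $(x,x'')$ lie in $D$, then $x'-x''$ is a lattice point whose norm is bounded in terms of $Y$ alone. It is also as close as we wish to $\mathbb Re'$, so it is zero when the tubes are thin enough. Hence $x$ determines $x'$, and symmetrically. It follows that $D$ inherits an order of type $\omega$ from the half-tube, and that $y(x)$ and $y'(x')$ are injective on $D$.

By Lemma 2.3(2), applied to $(e,e')$, the closure of the image of $D$ contains a neighbourhood of $0$. Apply Lemma 5.2. ∎

### 5.3. Forms

**Lemma 5.6.** *If some form $\ell$ of $L$ has rank at least $3$, then $\mathcal Z_L$ interprets $\langle\mathbb N,+,\times\rangle$.*

*Proof.* Again we may assume that all axes have rank at most $2$. Complete $\ell$ to a basis of forms taken from $L$. The dual basis gives $n-1$ axes that span $\ker\ell$. This hyperplane is not rational, so the hulls of these axes span $\mathbb R^n$. Therefore $\operatorname{sp}(\ell)$ is the sum of the spaces $\ell(H\cap\mathbb Q^n)$, where $H$ runs over these hulls.

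If such a space is nonzero, then $H$ is a plane on which the kernel of $\ell$ is an irrational line, so the space has dimension $2$. Since $\ell$ has rank at least $3$, two axes with hulls $H,H'$ give distinct spaces of dimension $2$. The group
$$\ell(H\cap\mathbb Z^n)\cap\ell(H'\cap\mathbb Z^n)$$
is then finitely generated of rank at most $1$, hence discrete.

Let $D\subseteq H$ and $D'\subseteq H'$ be thin half-tubes around the two axes. The map $(x,x')\mapsto\ell(x+x')$ is injective on $D\times D'$. Indeed, if $\ell(x-z)=\ell(z'-x')$, then this number is a small element of the discrete group above. So it is zero, and $x=z$, $x'=z'$.

By Lemma 2.3(2), the closure of $\ell(D')$ contains $(-2\eta,2\eta)$ for some positive $\eta\in\ell(\mathbb Z^n)$. Make $D$ thinner so that $|\ell|<\eta$ on it. Put
$$X_N=\{(x,x')\in D\times D'\mid x\preceq N,\ |\ell(x+x')|<\eta\}.$$
Define $\prec$ on $X_N$ by comparing first $x'$ and then $x$. Define $<$ by comparing $\ell(x+x')$, and put $\chi(x,x')=x$. Every fibre of $\chi$ has dense image in $(-\eta,\eta)$. So Proposition 5.1 applies. ∎

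**Proposition 5.7.** *If* (Z) *fails, then $\mathcal Z_L$ interprets $\langle\mathbb N,+,\times\rangle$. If* (R) *fails, then $\mathcal R_L$ does.*

*Proof.* The first claim is given by Lemmas 5.5 and 5.6. Since $\mathcal R_L$ interprets $\mathcal Z_L$, it remains to treat the case $\dim P_c\ge3$.

Choose $c$-forms $\varphi_1,\varphi_2,\varphi_3$ such that the form
$$\varphi(x_1,x_2,x_3)=\varphi_1(x_1)+\varphi_2(x_2)+\varphi_3(x_3)$$
on $\mathbb R^{3n}$ has rank at least $3$. Fix $i\in c$. By Lemma 3.3(1), the relation $\ell_i(z)=\varphi(x_1,x_2,x_3)$ is definable in $\mathcal R_L$. Hence so is $\varphi\ge0$. Thus $\mathcal R_L$ interprets $\mathcal Z_{L'}$, where $L'$ consists of $\varphi$ and of a copy of $L$ on each of the three factors. Apply Lemma 5.6 to $L'$. ∎

## 6. Non-polyhedral cones

**Proposition 6.1.** *If the proper cone $C$ is not polyhedral, then $\langle\mathbb Z^n,+,C\rangle$ is wild.*

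This does not follow from Section 5, because all the tangent hyperplanes of $C$ may be rational. We use instead the fact that infinitely many of them are described by one formula. They yield a definable family of functions that are linear up to a bounded error. We isolate finitely many of their slopes, and code a graph on these slopes by one integer.

We work in a nonprincipal ultrapower over $\mathbb N$, and put $\mathcal M=\langle{}^*\mathbb Z^n,+,{}^*C\rangle$. It has the same theory as $\langle\mathbb Z^n,+,C\rangle$, so it suffices to prove that $\mathcal M$ is wild. We write $C$ for ${}^*C$ and $O(1)$ for a finite quantity. We use three standard facts.

- A nonempty bounded internal set of hyperintegers has a least and a greatest element.
- An internal function with finite values is bounded by a standard number.
- The standard parts of an internal set of finite numbers form a closed subset of $\mathbb R$.

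### 6.1. Tangent half-spaces

A standard form $\ell$ of norm $1$ is *tangent* to $C$ if $\{\ell\ge0\}$ is the only supporting half-space of $C$ at some boundary point. A closed convex set with nonempty interior is the intersection of its tangent half-spaces [18, Theorem 18.8]. So there are infinitely many tangent forms, and they span the dual space. Fix an infinite positive hyperinteger $\rho$.

**Lemma 6.2.** *For every tangent form $\ell$ there is $x_\ell\in{}^*\mathbb Z^n$ such that, whenever $|y|\le\rho^2$,*
$$\ell(y)\ge2\ \Longrightarrow\ x_\ell+y\in C\ \Longrightarrow\ \ell(y)\ge-1 .$$

*Proof.* By transfer we may take $\rho$ standard. Let $q$ be a point of tangency. The sets $C-tq$ increase with $t>0$. Their union is convex and has closure $\{\ell\ge0\}$, so it contains $\{\ell>0\}$. Hence one of them contains the polytope $\{y\mid|y|\le\rho^2+1,\ \ell(y)\ge1\}$. For this $t$, let $x_\ell$ be a lattice point within distance $1$ of $tq$. ∎

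Fix $w\in\mathbb Z^n$ such that $C$ contains the ball of radius $4$ around $w$. The definable set $B=\{y\mid\rho w\pm y\in C\}$ contains the ball of radius $4\rho$ around $0$. Since $C$ contains no line, $B$ lies in a ball of radius $O(1)\rho$. Put
$$S(x)=\{y\in B\mid x+w+y\in C\text{ and }x+w-y\in C\}.$$
By Lemma 6.2, for every tangent form $\ell$ and every $y\in B$,
$$|\ell(y)|\le2\ \Longrightarrow\ y\in S(x_\ell)\ \Longrightarrow\ |\ell(y)|\le|w|+1. \tag{4}$$

Choose independent tangent forms $\ell_1,\dots,\ell_n$, with dual basis $e_1,\dots,e_n$. A tangent form is determined by the ratios of its values on this basis. So, after renumbering, there is an infinite set $\mathcal T$ of tangent forms with the following two properties.

- For $\ell\in\mathcal T$, the largest of the numbers $|\ell(e_j)|$ is $|\ell(e_1)|$. In particular $|\ell(e_1)|$ is bounded below on $\mathcal T$.
- The ratios $s(\ell)=\ell(e_2)/\ell(e_1)$, for $\ell\in\mathcal T$, are distinct, nonzero and of the same sign.

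Let $X_j=\bigcap_{i\ne j}S(x_{\ell_i})$. By (4), this definable set stays at finite distance from the line through $e_j$. It contains all lattice points of $B$ within distance $1$ of that line. Let $t$ be a coordinate function, or its opposite, such that $t(e_1)>0$.

**Lemma 6.3.** *Through the map $t$, the structure $\mathcal M$ interprets the interval $I=\{\tau\in{}^*\mathbb Z\mid0\le\tau\le\sqrt\rho\}$, with its order and its partial addition.*

*Proof.* Every $\tau\in I$ equals $t(y)$ for some $y\in X_1$: round the coordinates of $\tau e_1/t(e_1)$.

For $y_1,y_2,y_3\in X_1$, the vector $v=y_1+y_2-y_3$ is within a fixed standard distance of the line through $e_1$. So by Lemma 6.2 there is a standard $k$ such that, when $|t(v)|>k$, we have $t(v)>0$ if and only if $x_{\ell_1}+v\in C$. The vectors $v$ with $|t(v)|\le k$ belong to a finite set. Hence the relation $t(y_1)+t(y_2)\ge t(y_3)$ is definable on $X_1$. The bound $\sqrt\rho$ is imposed with a parameter. ∎

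### 6.2. Families of slopes

**Definition 6.4.** Let $R\in I$ be infinite, with $R/\sqrt\rho$ infinitesimal. A *family of slopes* of range $R$ is a definable family $(f_a)_{a\in A}$ of functions from $\{0,\dots,R\}$ to $I$ such that each number $s_a=f_a(R)/R$ is finite and
$$f_a(\tau)=s_a\tau+O(1)\qquad(0\le\tau\le R).$$
We call $s_a$ the *slope* of $a$. The *spectrum* of the family is the set of standard parts of its slopes.

In a given family, the slopes and the errors are bounded by a standard constant, and the spectrum is closed. Slopes can be compared definably through the values $f_a(R)$. Passing to a smaller infinite range changes the slopes only infinitesimally.

**Lemma 6.5.** *There is a family of slopes with infinite spectrum.*

*Proof.* Fix $\ell_0\in\mathcal T$ and a range $R$. For $x\in{}^*\mathbb Z^n$, let $f_x(\tau)$ be the least $\sigma\in I$ for which there are $y,z\in X_1$ and $y'\in X_2$ with
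$$t(y)=\tau,\qquad t(z)=\sigma,\qquad y'-y\in S(x_{\ell_0}),\qquad y'-z\in S(x).$$
Put $f_x(\tau)=0$ if there is no such $\sigma$.

Let $x=x_\ell$ with $\ell\in\mathcal T$, and define $\lambda$ by $\lambda s(\ell_0)t(e_1)=\tau$. Rounding the points $\lambda s(\ell_0)e_1$, $\lambda e_2$ and $\lambda s(\ell)e_1$ to nearest lattice points gives witnesses $y,y',z$, by the first implication of (4). By the second implication, any witnesses lie at bounded distance from these three points. The bound does not depend on $\ell$, because $|\ell(e_1)|$ is bounded below on $\mathcal T$. Thus
$$f_{x_\ell}(\tau)=\frac{s(\ell)}{s(\ell_0)}\,\tau+O(1),$$
uniformly in $\ell\in\mathcal T$. So for some standard $k$, every such $x=x_\ell$ satisfies
$$f_x(R)\le kR,\qquad|f_x(\tau+\tau')-f_x(\tau)-f_x(\tau')|\le k\quad\text{for }\tau+\tau'\le R. \tag{5}$$

Let $A$ be the definable set of all $x$ satisfying (5). It remains to see that each $f_x$ with $x\in A$ is close to a linear function. This is Hyers' argument [13], carried out on an interval.

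Put $g(\tau)=f_x(\tau)-s_x\tau$. Then $g(R)=0$, and $g$ satisfies the second condition of (5). Let $\tau$ maximize $|g|$. If $2\tau\le R$, then $|2g(\tau)-g(2\tau)|\le k$. Otherwise
$$|g(\tau)+g(R-\tau)|\le k\quad\text{and}\quad|g(\tau)-g(R-\tau)-g(2\tau-R)|\le k,$$
so $|2g(\tau)-g(2\tau-R)|\le2k$. In both cases $|g(\tau)|\le2k$. ∎

**Lemma 6.6.** *Given two families of slopes, there are families indexed by the pairs $(a,b)$ whose slopes are infinitely close to $s_a+s_b$, to $|s_a-s_b|$ and to $s_as_b$. There is also a family whose slopes are infinitely close to $s_a/s_b$. It is indexed by a definable set containing all pairs with $s_a\le3s_b$ and $s_b$ not infinitesimal.*

*Proof.* Take a common range $R$. For the first two claims use $f_a+f_b$ and $|f_a-f_b|$. For the product use $f_a\circ f_b$, with range $R'=\lfloor\sqrt R\rfloor$.

For the quotient, keep the pairs with $f_b(R)\ge R'$ and $f_a(R)\le4f_b(R)$. For $\tau\le R'$, let $\sigma$ be least with $f_b(\sigma)\ge\tau$. Then $s_b\sigma=\tau+O(1)$, so $f_a(\sigma)=(s_a/s_b)\tau+O(1)$. ∎

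Call a finite list of positive reals *free* if its terms are linearly independent over $\mathbb Q$, or if any two of them differ by a factor of at least $10$.

**Lemma 6.7.** *For every family of slopes there are a standard integer $p>0$ and a formula $\beta(a,\tau)$ with the following properties. Here $\sigma_a$ denotes the standard part of $s_a$.*
1. *For every standard real $r\ge0$ there is $\tau$ such that, for all $a$, $\beta(a,\tau)$ is true if $\sigma_ar$ is within $1/10$ of $\mathbb Z$, and false if $\sigma_ar$ is within $1/10$ of $\mathbb Z+\frac12$.*
2. *For every free list $\sigma_1,\dots,\sigma_m$ and every $J\subseteq\{1,\dots,m\}$ there is $\tau$ such that, whenever $\sigma_a=\sigma_i$, $\beta(a,\tau)$ holds if and only if $i\in J$.*

*Proof.* Let the standard integer $k$ bound the slopes and the errors of the family, and put $p=10(2k+1)$. Let $\beta(a,\tau)$ say that $f_a(\tau)$ is within $p/4$ of a multiple of $p$. For $\tau=\lfloor pr\rfloor$ we have $|f_a(\tau)-p\sigma_ar|\le p/10$, which gives (1).

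For (2) we need $r\geq 0$ such that $\sigma_ir$ is within $1/10$ of $\mathbb Z$ for $i\in J$, and within $1/10$ of $\mathbb Z+\frac12$ for $i\notin J$. For independent numbers this is Kronecker's theorem. Otherwise treat the $\sigma_i$ in increasing order. The condition for $\sigma_i$ holds on an interval of length $1/(5\sigma_i)$. Such an interval covers two periods of the next condition, so it contains a whole interval on which that condition holds. ∎

### 6.3. Proof of Proposition 6.1

Apply Lemma 6.6 to the family of Lemma 6.5. Let $A_1$ be its family of differences, and let $A_2$ be the family of quotients of $A_1$. The spectrum of $A_1$ contains arbitrarily small positive numbers.

In each of the following two cases we interpret an arbitrary graph on $m$ vertices. A vertex will be a class of indices with the same slope. The formulas will not depend on $m$ or on the graph, so Lemma 2.1(2) will finish the proof.

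*Case 1: the spectrum of $A_2$ does not contain $[1,2]$.* Being closed, it misses an interval $[\lambda,\lambda']$ with $1<\lambda<\lambda'<2$. Fix a rational $\theta$ with $1<\theta\le\lambda'/\lambda$. Let $A'$ be the definable set of those $a\in A_1$ for which no slope of $A_1$ lies in $(s_a,\theta s_a]$. Distinct positive slopes of $A'$ differ by a factor greater than $\theta$.

Let $s_b$ be a slope of $A_1$ that is not infinitesimal. By the choice of $[\lambda,\lambda']$, no slope of $A_1$ lies in $[\lambda s_b,\lambda's_b]$. So the greatest slope of $A_1$ in $[s_b,\lambda s_b]$ is a slope of $A'$. It follows that the spectrum of $A'$ contains arbitrarily small positive numbers.

Choose positive $\sigma_1,\dots,\sigma_m$ in this spectrum with $\sigma_1\le1/10$ and $\sigma_{i+1}\le\sigma_i^2/10$. With two parameters, restrict $A'$ to the slopes whose standard parts lie in $[\sigma_m,\sigma_1]$. Finitely many slopes remain, and their standard parts are distinct.

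Fix $h$ with $\theta^h\ge10$, independently of $m$. The $h$-th powers of these standard parts form a free list. So Lemma 6.7(2), applied to the family of $h$-th powers of $A_1$, defines the set of indices whose slope has its standard part among $\sigma_1,\dots,\sigma_m$. This gives the $m$ vertices.

The products $\sigma_i\sigma_j$ with $i\le j$ also form a free list. Indeed, each term of
$$\sigma_1^2,\quad\sigma_1\sigma_2,\quad\sigma_2^2,\quad\sigma_1\sigma_3,\quad\sigma_2\sigma_3,\quad\sigma_3^2,\quad\dots$$
is at least ten times the next one. So Lemma 6.7(2), applied to the family of products of $A_1$, defines any prescribed set of edges.

*Case 2: the spectrum of $A_2$ contains $[1,2]$.* Keep only the slopes in $[1,2]$. This gives a family $A$ whose spectrum is exactly $[1,2]$.

Apply Lemma 6.7(1) to $A$ with a standard integer $r>m$, and let $A'=\{a\in A\mid\beta(a,\tau)\}$. The spectrum of $A'$ contains all multiples of $1/r$ in $[1,2]$. It misses an interval of length $1/(5r)$ between any two consecutive multiples.

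Keep those $a\in A'$ for which no $b\in A'$ satisfies
$$f_a(R)<f_b(R)\le f_a(R)+\lfloor R/(10r)\rfloor ,$$
where the last integer is a parameter. The slopes that remain have distinct standard parts, so there are finitely many of them. There are at least $r$ of them, since the last slope before each missing interval remains. With one more parameter we keep the $m$ smallest. They are the vertices. Let $\sigma_1,\dots,\sigma_m$ be their standard parts.

Choose $\zeta,\zeta'\in[1,2]$ algebraically independent over $\mathbb Q(\sigma_1,\dots,\sigma_m)$. By uniqueness of partial fraction decompositions, the $m^2$ numbers
$$\frac1{(\sigma_i+\zeta)(\sigma_j+\zeta')}$$
are linearly independent over $\mathbb Q$. Lemma 6.6 gives one family, indexed by $A^4$, whose slopes are infinitely close to $1/((s_a+s_c)(s_b+s_d))$. Take as parameters $c,d\in A$ whose slopes have standard parts $\zeta,\zeta'$. Then Lemma 6.7(2), applied to this family, defines any prescribed set of edges. ∎

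## 7. Characterization and decidability

**Theorem 7.1.** *Let $L$ be an arrangement. Then $\mathcal Z_L$ is tame if and only if* (Z) *holds, and $\mathcal R_L$ is tame if and only if* (R) *holds. Each of the two structures is interpretable without parameters in a finite disjoint union of structures $\mathcal S_\alpha$ when it is tame, and interprets $\langle\mathbb N,+,\times\rangle$ when it is wild.*

*Proof.* Combine Propositions 4.1 and 5.7 with Lemma 2.1 and Theorem 2.2. ∎

**Theorem 7.2.** *Let $C\subseteq\mathbb R^n$ be a proper cone.*
1. *The monoid $\langle C\cap\mathbb Z^n,+\rangle$ is tame if and only if $C$ is polyhedral and its facet forms satisfy* (Z).
2. *The structure $\langle\mathbb R^n,+,\le_C,\mathbb Z^n\rangle$ is tame if and only if $C$ is polyhedral and its facet forms satisfy* (R).

*If $C$ is polyhedral, then each of these structures interprets $\langle\mathbb N,+,\times\rangle$ when it is wild.*

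*Proof.* If $C$ is not polyhedral, both structures interpret $\langle\mathbb Z^n,+,C\rangle$, which is wild by Proposition 6.1. If $C$ is polyhedral, its facet forms make up an arrangement $L$, because $C$ contains no line. By Lemma 3.4, $\mathcal N_C$ and $\mathcal Z_L$ interpret each other, and so do $\mathcal R_C$ and $\mathcal R_L$. Apply Theorem 7.1. ∎

Together with Example 3.2, this proves the claims of the introduction about the cone $0\le y\le\alpha x$, $0\le z\le\beta x$. If $\beta=\alpha+1$ and $\alpha$ is neither rational nor quadratic, then $\mathcal N_C$ is tame and $\mathcal R_C$ is wild.

**Corollary 7.3.** *If $C$ is simplicial, then each of $\mathcal N_C$ and $\mathcal R_C$ is tame if and only if every edge and every facet form of $C$ has rank at most $2$. In particular both are tame when $n=2$.*

*Proof.* The blocks are the singletons $\{j\}$. Their spaces are $\operatorname{sp}(e_j)$ and $\operatorname{sp}(\ell_j)$, and the $e_j$ span the edges. ∎

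**Corollary 7.4.** *Given an arrangement with real algebraic coefficients, it is decidable whether $\mathcal Z_L$ is tame and whether $\mathcal R_L$ is tame. If the coefficients lie in one real quadratic field, then both structures have decidable theories.*

*Proof.* The normalization can be done in the number field $K$ generated by the coefficients. Then $F_c$ and $P_c$ are subspaces of $K$ with computable spanning sets. If $K$ is quadratic, then (R) holds, and the construction of Section 4 can be carried out in a single $\mathcal S_\alpha$ with $\alpha\in K$. Apply Theorem 2.2(2). ∎

We finally come back to the real line.

**Corollary 7.5.** *Let $g$ be an invertible real $n\times n$ matrix, and view the lattice $g\mathbb Z^n$ as an $n$-ary relation on $\mathbb R$. Then $\langle\mathbb R,+,<,g\mathbb Z^n\rangle$ is tame if and only if the entries of $g$ span a $\mathbb Q$-space of dimension at most $2$, and so do the entries of $g^{-1}$. Otherwise it interprets $\langle\mathbb N,+,\times\rangle$.*

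*Proof.* Let $L$ consist of the rows $\ell_1,\dots,\ell_n$ of $g$ and of the sums $\ell_1+\ell_j$ for $j\ge2$. There is one block $c$, with $K_c=\mathbb Q$, and the $e_j$ are the columns of $g^{-1}$. So $P_c$ and $F_c$ are the two spaces of the statement.

The given structure interprets $\mathcal R_L$ by representing $x$ by $gx$. Conversely, $\mathcal R_L$ interprets the given structure on $\mathbb R^n/\ker\ell_1$, by Lemma 3.3(1). Apply Theorem 7.1. ∎

For instance, every rotated copy of $\mathbb Z^2$ gives a tame expansion of $\langle\mathbb R,+,<\rangle$.

The condition on $g^{-1}$ also settles the case of three discrete subgroups with linearly dependent generators, which the theorem of [12] does not cover. Suppose that $\alpha$, $\beta$ and $\beta/\alpha$ are irrational. Then $\langle\mathbb R,+,<,\mathbb Z,\alpha\mathbb Z,\beta\mathbb Z\rangle$ is tame if and only if $\alpha$ and $\beta$ lie in a common quadratic field. Indeed, for $g=\operatorname{diag}(1,\alpha,\beta)$ the first condition says that $\beta\in\mathbb Q+\mathbb Q\alpha$. Given this, the second says that $\alpha\beta\in\mathbb Q+\mathbb Q\alpha$, which means that $\alpha$ is quadratic.

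## 8. Conclusion

Three questions remain open.

In the tame case, our interpretation reduces the complete theory to finitely many theories $\mathrm{Th}(\mathcal S_\alpha)$. These depend on the continued fractions of the numbers $\alpha$. We do not know whether $\mathrm{Th}(\mathcal S_\alpha)$ is decidable for any algebraic $\alpha$ of degree at least $3$.

For a non-polyhedral cone we interpret all finite graphs, which gives hereditary undecidability. Does the monoid always interpret $\langle\mathbb N,+,\times\rangle$?

Finally, we assumed that $C$ contains no line. This makes the tubes of Section 5 locally finite and gives them their order of type $\omega$. What is the criterion when the lines contained in $C$ span an irrational subspace?
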